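\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\title{Perfect subsets of $\Pi^1_n$ and $\Sigma^1_n$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\PSP}{\mathsf{PSP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
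\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
We show that for every $n\geq 3$ it is consistent that all uncountable $\mathbf{\Pi}^1_n$ sets have perfect subsets while there is a $\Sigma^1_n$ Luzin set. For $n=3$ we use an inaccessible cardinal, which is optimal, and for larger $n$ we use stronger large cardinal hypotheses. The effective form of the perfect set property behaves quite differently: if all $\mathbf{\Sigma}^1_2$ sets have the Baire property, then the Mansfield-Solovay Theorem for $\Pi^1_n$ sets is equivalent to the one for $\Sigma^1_{n+1}$ sets.
\end{abstract}

\maketitle

\section{Introduction}

The perfect set theorem for analytic sets can be extended to a projective pointclass in two ways, according to what one asks of a set without a perfect subset. Perfect sets are always non-empty.

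\begin{definition}
Let $\Gamma$ be one of the classes $\Sigma^1_n$, $\Pi^1_n$, $\Delta^1_n$.
\begin{enumerate}
\item The \emph{perfect set property} $\PSP(\Gamma)$ states that for each real $r$, every $\Gamma(r)$ set without a perfect subset is countable.
\item The \emph{Mansfield-Solovay Theorem} $\MS(\Gamma)$ states that for each real $r$, every $\Gamma(r)$ set without a perfect subset is contained in $L[r]$.
\end{enumerate}
\end{definition}

The first levels are classical (see \cite[Chapter 25]{Jech}). Both $\PSP(\Sigma^1_1)$ and $\MS(\Sigma^1_2)$ are provable, while $\PSP(\Pi^1_1)$ and $\PSP(\Sigma^1_2)$ are each equivalent to $\omega_1$ being inaccessible in every $L[r]$. Thus $\PSP(\Pi^1_n)$ implies $\PSP(\Sigma^1_n)$ for $n=1,2$, and for $n=1$ it even implies $\PSP(\Sigma^1_{n+1})$. The reason is Kond\^o's uniformization theorem, which turns a $\Sigma^1_2$ counterexample into a $\Pi^1_1$ one.

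It is natural to ask how much of this survives at higher levels, where uniformization may fail. Fischer, Khomskii, Li and Millhouse \cite{FKLM} derive such reductions from $\Sigma^1_{n+1}$ to $\Pi^1_n$, for the perfect set property and for several kinds of maximal families, from a weakening of uniformization. They leave open whether any assumption is needed. On the effective side, Schilhan \cite{Schilhan} introduced the statements $\MS(\Gamma)$ and proved that the Sacks model over $L$ satisfies $\MS(\Sigma^1_3)\wedge\neg\MS(\Pi^1_3)$. Using a forcing of Kanovei, he obtained the same pattern at every level $n\geq2$. He asked about the opposite pattern, and about the position of $\MS(\Delta^1_n)$, in \cite[Question 7.3]{Schilhan}.\footnote{His question on the extension by one Cohen real has since been answered by Chen \cite{Chen}.}

Our main result is that the perfect set property can fail on the $\Sigma$ side first, at every level where the classical theorems allow it. Recall that a \emph{Luzin set} is an uncountable set of reals having countable intersection with each meager set. It has no perfect subset.

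\begin{thm}\label{thm:main}
Let $n\geq3$. Suppose that there is an inaccessible cardinal and, if $n\geq4$, that $M^\#_{n-4}(X)$ exists and is fully iterable for every transitive set $X$. Then there is an inner model $K$, equal to $L$ when $n=3$, with a set-generic extension in which
\begin{enumerate}
\item every uncountable $\mathbf{\Pi}^1_n$ set has a perfect subset,
\item there is a lightface $\Sigma^1_n$ Luzin set.
\end{enumerate}
\end{thm}

The hypotheses hold for all $n$ if there is a proper class of Woodin cardinals. In the resulting model, the reduction from $\Sigma^1_n$ to $\Pi^1_{n-1}$ fails in a strong way, since there is not even a $\mathbf\Pi^1_n$ counterexample. For $n=3$ we get an exact consistency strength.

\begin{cor}
$\ZFC+\PSP(\Pi^1_3)+\neg\PSP(\Sigma^1_3)$ is equiconsistent with the existence of an inaccessible cardinal.
\end{cor}

One might expect a variant of the construction to do the same for the Mansfield-Solovay Theorem. It cannot. Under a mild regularity assumption, the effective statement reduces at every level, with no appeal to uniformization.

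\begin{thm}\label{thm:MS}
Suppose that every $\mathbf{\Sigma}^1_2$ set has the Baire property. Then for every $n\geq1$,
$$\MS(\Pi^1_n)\iff\MS(\Delta^1_{n+1})\iff\MS(\Sigma^1_{n+1}).$$
\end{thm}

The assumption follows from $\PSP(\Pi^1_1)$ and also from $\mathsf{MA}_{\aleph_1}$. Under it, the statements $\MS(\Gamma)$ are linearly ordered by implication, and neither of the two further patterns in Schilhan's question can occur. Some assumption is necessary, see Remark~\ref{rem:sacks}.

Let us describe the model of Theorem~\ref{thm:main}. Let $\kappa$ be the least inaccessible cardinal of $K$. We add Cohen reals $a_i$ for $i<\kappa$ and a generic set $E\subseteq\kappa$. For $i\in E$, we destroy a pattern of stationary subsets of $\kappa$ that spells out $a_i$, and we code a witness to this by a bounded subset of $\kappa$. After $\kappa$ is collapsed to $\omega_1$, the set $\{a_i:i\in E\}$ is $\Sigma^1_n$. A $\Pi^1_n$ statement remains true when some of the codes are deleted, and a Cohen real whose code has been deleted can be varied along a perfect set.

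Most of the work goes into the coding, since no real may collapse all cardinals below $\kappa$. This calls for the ideas of Jensen's coding theorem \cite{BJW}, together with David's method \cite{David} of making codes recognizable by countable models. The use of canonical hulls at singular cardinals also comes from this area, see Friedman \cite{Friedman}. The closest earlier construction is the iteration of Jensen coding up to a Mahlo cardinal by Friedman and Schrittesser \cite{FS}. We need a product from which factors can be removed, so we develop a suitable coding from scratch. Using mice to raise the projective level is a familiar device, employed for instance in \cite{HM}.

Section~\ref{sec:ground} collects what we need from the ground model. Sections~\ref{sec:coding} and~\ref{sec:limits} deal with a single code, and Section~\ref{sec:product} with the product. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:MS} in Section~\ref{sec:MS} can be read independently. A few questions are listed at the end.

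\section{The ground model}\label{sec:ground}

Only coarse properties of $K$ will matter. A reader interested in $n=3$ may take ``level'' to mean an $L_\zeta$ satisfying $\ZFC^-$.

\begin{definition}
Let $K\models\ZFC+\GCH$. A \emph{hierarchy} on $K$ consists of a well-order of $K$ and a class of transitive structures in $K$, called \emph{levels}, which satisfy $\ZFC^-$ in a fixed finite language extending $\{\in\}$. We require the following.
\begin{enumerate}[label=(H\arabic*)]
\item Of two distinct levels, one is an element of the other. For every regular $\theta>\omega$ of $K$, $H(\theta)^K$ is a level.
\item Each level $N$ is an initial segment of the well-order. The restriction of the well-order to $N$ and the class of levels belonging to $N$ are uniformly definable in $N$.
\item The transitive collapse of an elementary substructure of a level is a level.
\end{enumerate}
We write $\Sk^N(X)$ for the elementary substructure of $N$ consisting of the sets definable from elements of $X$.
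\end{definition}

For $n\geq4$ we use the following standard facts, due to Steel and Woodin. See \cite{Steel}, \cite{Schlicht} and \cite[Section 1]{MSW}. Here $M_0^\#(X)=X^\#$.

\begin{fact}\label{fact:mice}
Suppose that $M_m^\#(X)$ exists and is fully iterable for every transitive $X$. This persists to set-generic extensions, with the same mice for old $X$, and it implies:
\begin{enumerate}[label=(\alph*)]
\item $M_m^\#(X)$ is pointwise definable from $X\cup\{X\}$. An elementary substructure containing $X$ collapses to $M_m^\#(\bar X)$, where $\bar X$ is the image of $X$.
\item If $H$ is generic over $M_m^\#(X)$ for a poset in $X$, then $M_m^\#(X)[H]$ can be rearranged as $M^\#_m$ of the transitive closure of $X\cup\{H\}$.
\item For countable $X$, the relation $P=M_m^\#(X)$ is $\Pi^1_{m+2}$ in the codes.
\item For each $\Pi^1_{m+2}$ formula $\psi$ there is a formula $\psi^*$ such that for all $X$ and all reals $x\in M_m^\#(X)$, $\psi(x)$ holds iff $M_m^\#(X)\models\psi^*(x)$. A true $\Sigma^1_{m+2}$ statement about such an $x$ has a witness in $M_m^\#(X)$ if $m$ is even, and in every extension of $M_m^\#(X)$ by the collapse of its least Woodin cardinal above $X$ if $m$ is odd.
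\end{enumerate}
\end{fact}

\begin{prop}\label{prop:K}
Under the hypotheses of Theorem~\ref{thm:main}, there is an inner model $K$ with a hierarchy such that for every set-generic extension $K'$ of $K$:
\begin{enumerate}[label=(H\arabic*),start=4]
\item In $K'$, the set of reals coding a level is $\Pi^1_{n-2}$.
\item $\Sigma^1_{n-1}$ formulas are absolute between $K'$ and its set-generic extensions.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=3$, take $K=L$ and use Shoenfield's theorem. Otherwise let $m=n-4$. Put $J_0=V_\omega$ and $P_\xi=M_m^\#(J_\xi)$. Let $J_{\xi+1}$ be the rudimentary closure of the transitive closure of $\{J_\xi,\langle P_\eta:\eta\leq\xi\rangle\}$, and take unions at limits. Let $K=\bigcup_\xi J_\xi$, with the order of construction. The levels are those $(J_\xi,\in,\langle P_\eta:\eta<\xi\rangle)$ that satisfy $\ZFC^-$. By (a) and induction on $\eta$, the $\eta$-th mouse in the collapse of an elementary substructure of a level is $P_\eta$. This gives (H3). Also $|J_{\xi+1}|=|J_\xi|$ in $K$, so $\ZFC+\GCH$, (H1) and (H2) follow as for $L$.

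To check (H4) and (H5), we may assume that all generics are generic over $V$. Let $K'=K[G]$. By (b), each element of $K'$ lies in a transitive $X$ with $M_m^\#(X)\in K'$. For a real, $X$ can be taken countable in $K'$, by (a). Then (d) shows that $K'$ is $\Sigma^1_{m+2}$-correct in $V[G]$. Together with (c), this proves (H4).

Suppose that $K'[H]\models\psi(x,y)$, where $\psi$ is $\Pi^1_{m+2}$ and $x\in K'$. Choose $X$ as above containing $x$, the forcing and a name $\dot y$ for $y$. By the correctness of $K'[H]$, (b) and (d), some condition forces $\psi^*(x,\dot y)$ over $M_m^\#(X)$. In $K'$, collapse a countable elementary substructure containing these objects, and choose a generic through the image of that condition. By (a), (b) and (d), we obtain $y'\in K'$ with $\psi(x,y')$. This proves (H5).
\end{proof}

Fix such a $K$, and let $\kappa$ be its least inaccessible cardinal. Limit cardinals are understood to be uncountable, so all limit cardinals below $\kappa$ are singular.

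If $a$ is a Cohen real over $K$, the structures $N[a]$, with a constant for $a$ and predicates for the level $N$, form a hierarchy on $K[a]$. Sets are ordered by their least names. For (H3), note that any $Z\preceq N[a]$ equals $(Z\cap N)[a]$. For $X\subseteq N$ we have $\Sk^{N[a]}(X)=\Sk^N(X)[a]$, and this has the same ordinals as $\Sk^N(X)$. The rest of this section applies to $K$ and $K[a]$ alike.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Let $\theta>\kappa$ be regular, $\delta$ an infinite cardinal and $\delta\subseteq Z\preceq H(\theta)$. If $Z\cap[\delta,\kappa)\neq\emptyset$, then $\delta\in Z$. Hence every element of $Z$ of size at most $\delta$ is a subset of $Z$.
\item For infinite cardinals $\alpha\leq\alpha'<\kappa$, there is an injection $h$ on the limit cardinals $\lambda\in(\alpha,\alpha']$ with $\alpha\leq h(\lambda)<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
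(1) Let $\delta'=\min(Z\setminus\delta)$, taken among the ordinals. It is a cardinal, as $|\delta'|\in Z$. Suppose that $\delta'>\delta$. It is not a successor cardinal, since its predecessor would be in $Z$. It is not singular, since then $\cf(\delta')<\delta$ and $Z$ would be cofinal in $\delta'$. This contradicts $\delta'<\kappa$.

(2) We use induction on $\alpha'$. The only non-trivial case is that of a limit cardinal $\alpha'>\alpha$. Let $\mu=\max(\alpha,\cf(\alpha'))$, and let $\langle\alpha_\xi:\xi\leq\cf(\alpha')\rangle$ be a continuous increasing sequence of cardinals from $\mu^+$ to $\alpha'$. Apply the inductive hypothesis to $(\alpha,\mu]$ and to each $(\alpha_\xi,\alpha_{\xi+1}]$, and put $h(\alpha_\xi)=\mu+\xi$ for limit $\xi$.
\end{proof}

\begin{definition}\label{def:chain}
A \emph{chain of hulls} is given by a successor cardinal $\gamma<\kappa$, a limit ordinal $\rho\leq\gamma$, an ordinal $\tau\leq\kappa$ and a tuple $z\in H(\kappa^+)$ with $\tau$ as an entry. For $j<\rho$ and cardinals $\delta\in[\gamma,\kappa)$ we put
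$$\theta_j=\kappa^{+(\tau+j+1)},\qquad Z_j(\delta)=\Sk^{H(\theta_j)}(\delta\cup\{z\}),\qquad Z(\delta)=\bigcup_{j<\rho}Z_j(\delta).$$
\end{definition}

If $j<j'$, then $H(\theta_j)\in Z_{j'}(\delta)$. So the $Z_j(\delta)$ increase with $j$, and $Z(\delta)\cap H(\theta_j)\preceq H(\theta_j)$.

\begin{lemma}\label{lem:chain}
Let $\eps\in[\gamma,\kappa)$ be a cardinal and $\pi\colon Z(\eps)\to\bar Z$ the transitive collapse. For every level $N$, either $N\in\bar Z$ or $\bar Z\in N$. In the second case $\langle\pi(H(\theta_j)):j<\rho\rangle\in N$, and the function $\delta\mapsto Z(\delta)\cap\delta^+$, on the successor cardinals in $[\gamma,\eps]$, belongs to $H(\eps^+)^N$.
\end{lemma}

\begin{proof}
$\bar Z$ is the union of the levels $\pi(H(\theta_j))$. Their sequence is definable from $\bar Z$, because the $\pi(\theta_j)$ are the successor cardinals of $\bar Z$ from $\pi(\theta_0)$ on. If $N\notin\bar Z$, then $\bar Z\subseteq N$. If the two had the same ordinals, then $\bar Z$ would be the union of the levels in $N$, and this sequence would violate Replacement in $N$. So $\bar Z$ is the union of the levels of height below some ordinal of $N$. Hence $\bar Z$ and the sequence are in $N$. Finally, $N$ can compute $\pi[Z_j(\delta)]=\Sk^{\pi(H(\theta_j))}(\delta\cup\{\pi(z)\})$ for all $j$ and $\delta\leq\eps$. In particular, $\bar Z$ has size $\eps$ in $N$.
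\end{proof}

We now define the stationary sets to be destroyed. For a limit cardinal $\lambda<\kappa$, form the union of all levels that contain $\lambda$ as a regular cardinal. Let $t(\lambda)$ be the order type of the cardinals of this union above $\lambda$. Every level in which $\lambda$ is singular computes $t(\lambda)$ correctly, and $K$ and $K[a]$ agree about it. For $i<\kappa$, $k<\omega$ and $e<2$, put $\beta_i=\aleph_{i+1}$ and
$$S_{i,k,e}=\{\lambda\in(\beta_i,\kappa):\lambda\text{ is a limit cardinal and }t(\lambda)=\omega\cdot(\omega\cdot i+2k+e+1)\}.$$
These sets are pairwise disjoint, and their members satisfy $t(\lambda)<\lambda$. For $a\in2^\omega$, let $S(i,a)=\bigcup_{k<\omega}S_{i,k,a(k)}$.

\section{The coding forcing}\label{sec:coding}

In this section and the next, fix $i<\kappa$ and a Cohen real $a$ over $K$. We work in $K[a]$ with its hierarchy, and write $\beta=\beta_i$ and $S=S(i,a)$. We will add an injective regressive function on $S$ and code it by a function $Y\colon\beta^+\to\mathcal P(\beta)$. The phrase ``for all large $\delta<\lambda$'' always refers to successor cardinals $\delta$.

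\begin{definition}
Let $M$ be a level in which $\delta$ is an infinite cardinal with a successor, and suppose that $M=\Sk^M(\delta\cup\{y\})$. The theory of $(M,y,(\xi)_{\xi<\delta})$, coded by G\"odel pairing as a set $R\subseteq\delta$, is called a \emph{$\delta$-record}. We write $M_R=M$ and $\rk(R)=(\delta^+)^M$. We say that $R$ \emph{asserts} a set of ordinals $A$ if $y$ is a function and $A\cap\rk(R)\in y(\delta)$.
\end{definition}

Two consequences of (H1)--(H3) will be used often.
\begin{enumerate}[label=(R\arabic*)]
\item Let $N$ be a level in which $\delta$ is a cardinal with a successor. For a $\delta$-record $R$, the statements $R\in N$, $M_R\in N$ and $\rk(R)<(\delta^+)^N$ are equivalent. Moreover, $N$ is correct about which of its elements are records.
\item Let $\lambda$ be a limit cardinal and $R$ a $\lambda$-record. For each successor cardinal $\delta<\lambda$, $R\cap\delta$ is a $\delta$-record of rank $\Sk^{M_R}(\delta\cup\{y\})\cap\delta^+$. So if $f\in M_R$ and $f(\delta)<\delta^+$ for all large $\delta<\lambda$, then $f(\delta)<\rk(R\cap\delta)$ for all large $\delta<\lambda$.
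\end{enumerate}

For $\nu<\delta^{++}$ and $\xi<\delta^+$, let $A^\delta_{\nu,\xi}$ be the least subset of $\delta^+$ coding a well-order of type $\delta^+\cdot(1+\nu)+\xi$. These sets are pairwise distinct. A level in which $\nu$ has size at most $\delta^+$ computes $A^\delta_{\nu,\xi}$ correctly.

\begin{definition}\label{def:decode}
A \emph{test} is a level $N$ with $\beta^+\in N$ that has a largest cardinal and no regular limit cardinal. A cardinal $\delta\geq\beta$ of $N$ is \emph{relevant} if it is not the largest one.

Let $Y\colon\beta^+\to\mathcal P(\beta)$ be a function, possibly in an outer model. The \emph{decoding of $Y$ in $N$} starts with $X_\beta=Y$ and proceeds through the relevant cardinals by the following rules, where cardinals and the sets $A^\delta_{\nu,\xi}$ are those of $N$.
\begin{itemize}
\item For successor $\delta$, $\cR_\delta$ is the set of $\delta$-records in $N$ of the form $X_\delta(\nu)$ with $0<\nu<\delta^+$.
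\item For limit $\lambda$, $\cR_\lambda$ is the set of $\lambda$-records $R\in N$ with $R\cap\delta\in\cR_\delta$ for all large $\delta<\lambda$.
\item If $\delta^+$ is relevant and $\nu<\delta^{++}$, then $X_{\delta^+}(\nu)$ is the set of $\xi<\delta^+$ such that the members of $\cR_\delta$ asserting $A^\delta_{\nu,\xi}$ have ranks unbounded in $\delta^+$.
\end{itemize}
The decoding is \emph{coherent} if the sets $X_\delta(0)$ code injective regressive functions on $S^N\cap\delta$ that extend one another. It \emph{exposes $N$ at} a relevant cardinal $\eps$ if there is an $\eps$-record $R\notin N$ such that
\begin{itemize}
\item $\eps$ is a successor cardinal of $N$ and $R=X_\eps(\nu)$ for some $0<\nu<(\eps^+)^N$, or
\item $\eps$ is a limit cardinal of $N$ and for some $f\in N$, $R\cap\delta=X_\delta(f(\delta))$ for all large $\delta<\eps$.
\end{itemize}
We say that $N$ \emph{accepts} $Y$ if the decoding is coherent or exposes $N$ somewhere.
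\end{definition}

Note that all tests belong to $H(\kappa)$. Exposing a test amounts to exhibiting evidence that one of its cardinals is not a real one.

\begin{lemma}\label{lem:sound}
In an outer model where $\kappa$ is regular, if some $Y$ is accepted by all tests, then $S$ is non-stationary.
\end{lemma}

\begin{proof}
Consider the tests $H(\mu^+)^{K[a]}$ for cardinals $\mu\in[\beta^+,\kappa)$ of $K[a]$. They contain all $\delta$-records for their relevant $\delta$. So they are not exposed, and their decodings agree with each other. By coherence we get an injective regressive function on $S$, and Fodor's lemma applies.
\end{proof}

For a test $N$, let $\eps(N)$ be the largest cardinal of $K[a]$ that belongs to $N$. Then $H(\eps(N))\subseteq N$. We call $N$ \emph{false} if $\eps(N)$ is relevant, in which case $|N|=\eps(N)$.

\begin{definition}\label{def:pre}
A \emph{precondition} $p$ consists of
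\begin{enumerate}
\item a cardinal $\alpha\in[\beta,\kappa)$, its \emph{height},
\item an injective regressive function $h$ on $S\cap(\alpha+1)$,
\item for each successor cardinal $\delta\in[\beta,\alpha]$, a function $x_\delta\colon\ell_\delta\to\mathcal P(\delta)$ with $0<\ell_\delta<\delta^+$, such that $x_\delta(0)$ codes $h\res\delta$ and, for $\nu>0$, $x_\delta(\nu)$ is a $\delta$-record with rank in $(\nu,\ell_\delta]$,
\item for each cardinal $\delta\in[\beta,\alpha)$, a set $u_\delta$ of at most $\delta$ pairs $(\nu,\xi)\in\ell_{\delta^+}\times\delta^+$ with $\xi\notin x_{\delta^+}(\nu)$.
\end{enumerate}
We add a superscript $p$ when necessary. For successor $\delta$, let $\cR^p_\delta=\{x_\delta(\nu):0<\nu<\ell_\delta\}$. For limit $\lambda\in(\beta,\alpha]$, let $\cR^p_\lambda$ be the set of $\lambda$-records $R$ with $R\cap\delta\in\cR^p_\delta$ for all large $\delta<\lambda$.

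We write $q\leq p$ if $\alpha^q\geq\alpha^p$, each of $h^p$, $x^p_\delta$, $u^p_\delta$ is contained in its counterpart in $q$, and no member of $\cR^q_\delta\setminus\cR^p_\delta$ asserts $A^\delta_{\nu,\xi}$ for a pair $(\nu,\xi)\in u^p_\delta$.
\end{definition}

By (3), whenever $x^q_\delta\supseteq x^p_\delta$ we have
\begin{equation}\label{eq:end}
\cR^p_\delta=\{R\in\cR^q_\delta:\rk(R)\leq\ell^p_\delta\}.
\end{equation}
The ranks in $\cR^p_\delta$ are bounded below $\delta^+$ also when $\delta$ is a limit cardinal. Indeed, some level of size $\delta$ contains $\ell^p\res\delta$, whereas by (R2) no $M_R$ with $R\in\cR^p_\delta$ does.

Let $N$ be a false test with $\eps=\eps(N)\leq\alpha^p$. We say that $p$ \emph{exposes} $N$ if the functions $x_\delta$, used in place of the $X_\delta$, expose $N$ at $\eps$. We say that $p$ \emph{covers} $N$ if
\begin{itemize}
\item $\eps$ is a successor cardinal and $(\eps^+)^N\leq\ell_\eps$, or
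\item $\eps$ is a limit cardinal and each $\eps$-record $R\in N$ satisfies $\rk(R\cap\delta)\leq\ell_\delta$ for all large $\delta<\eps$.
\end{itemize}
In this case we can start the recursion of Definition~\ref{def:decode} at $\eps$, from $X_\eps=x_\eps\res(\eps^+)^N$ or from $\cR_\eps=\cR^p_\eps\cap N$ respectively. With $X_\delta=x_\delta$ for $\delta<\eps$, we call the result the \emph{decoding of $p$ in $N$}. Finally, $p$ \emph{secures} $N$ if it exposes $N$, or if it covers $N$ and its decoding is coherent or exposes $N$ above $\eps$. By \eqref{eq:end}, a test secured by $p$ is secured by every $q\leq p$.

\begin{definition}
The forcing $\JJ=\JJ(i,a)$ consists of the preconditions $p$ such that
\begin{enumerate}[label=(D)]
\item for every false test $N$ with $\eps=\eps(N)\leq\alpha^p$, either $p$ secures $N$ or $\ell^p\res(\eps+1)\in H(\eps^+)^N$.
\end{enumerate}
For a successor cardinal $\gamma\leq\alpha^p$, the \emph{part of $p$ below $\gamma$} consists of the $x_\delta$ and $u_\delta$ with $\delta<\gamma$.
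\end{definition}

Every precondition of height $\beta$ is a condition. The second alternative in (D) says that $N$ can locate the places where the next records will be written. The following lemma uses this to expose $N$.

\begin{lemma}[Extension]\label{lem:ext}
Let $r\in\JJ$, let $\gamma\in[\beta,\alpha^r]$ be a successor cardinal and $\alpha\in[\alpha^r,\kappa)$ a cardinal. Let $\theta>\kappa$ be regular, $z\in H(\theta)$ and $Z(\delta)=\Sk^{H(\theta)}(\delta\cup\{z\})$. Suppose that $r,\alpha\in Z(\gamma)$. From these data one can define a condition $q\leq r$ of height $\alpha$, with the same part below $\gamma$ as $r$, such that for all cardinals $\delta\in[\gamma,\alpha]$:
\begin{enumerate}
\item If $\delta$ is a successor cardinal, then $\ell^q_\delta=Z(\delta)\cap\delta^+$.
\item Let $\delta<\alpha^r$ and $(\nu,\xi)\in Z(\delta)\cap(\ell^r_{\delta^+}\times\delta^+)$. If $\xi\notin x^r_{\delta^+}(\nu)$, then $(\nu,\xi)\in u^q_\delta$. Otherwise $A^\delta_{\nu,\xi}$ is asserted by a member of $\cR^q_\delta$ of rank $Z(\delta)\cap\delta^+$.
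\item $q$ secures every false test $N\in Z(\delta)$ with $\eps(N)=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the function with $y(0)=z$ and
$$y(\delta)=\{A^\delta_{\nu,\xi}:\nu<\ell^r_{\delta^+},\ \xi\in x^r_{\delta^+}(\nu)\}$$
for cardinals $\delta\in[\gamma,\alpha^r)$. Then $y\in Z(\gamma)$. Let $R\subseteq\kappa$ code the theory of $(H(\theta),y,(\xi)_{\xi<\kappa})$. For cardinals $\delta\in[\gamma,\alpha]$, Lemma~\ref{lem:small}(1) gives $\delta\in Z(\delta)$. So $R_\delta=R\cap\delta$ is a $\delta$-record of rank $Z(\delta)\cap\delta^+$, and its structure is the collapse of $Z(\delta)$. The collapse sends each $A\subseteq\delta^+$ in $Z(\delta)$ to $A\cap\rk(R_\delta)$. Therefore, for $\delta$ and $(\nu,\xi)$ as in (2),
\begin{equation}\label{eq:assert}
R_\delta\text{ asserts }A^\delta_{\nu,\xi}\iff\xi\in x^r_{\delta^+}(\nu).
\end{equation}

First extend $r$ to a precondition $r'$ of height $\alpha$. Take the least extension of $h^r$, which exists by Lemma~\ref{lem:small}(2), and use $\ell_\delta=1$ and $u_\delta=\emptyset$ where these were undefined. Then obtain $q$ by prolonging $x_\delta$ with the constant value $R_\delta$ up to length $\rk(R_\delta)$, for each successor $\delta\in[\gamma,\alpha]$, and by adding to $u_\delta$ the pairs required in (2).

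We have $\cR^q_\delta=\cR^{r'}_\delta\cup\{R_\delta\}$ for all $\delta\in[\gamma,\alpha]$. For limit $\delta$, this is because any other subset of $\delta$ differs from $R_\delta$ on all long initial segments. Since $u^r_\delta\subseteq Z(\delta)$, it follows from \eqref{eq:assert} that $q\leq r$. Items (1) and (2) are clear.

It remains to check (D) and (3). Let $N$ be false and $\eps=\eps(N)\leq\alpha$. Nothing has changed if $\eps<\gamma$. Otherwise let $M$ be the collapse of $Z(\eps)$. If $M\in N$, then $N$ can compute the ranks of the $R_\delta$ for $\delta\leq\eps$, so $\ell^q\res(\eps+1)\in H(\eps^+)^N$.

Suppose that $M\notin N$, that is, $R_\eps\notin N$. This is the case in particular when $N\in Z(\eps)$. We show that $q$ secures $N$, and may assume that $r$ does not. Then $f=\ell^{r'}\res(\eps+1)$ is in $H(\eps^+)^N$. This holds by (D) for $r$ if $\eps\leq\alpha^r$, and because $\ell^r\in H(\eps)$ otherwise. As $x^q_\delta(f(\delta))=R_\eps\cap\delta$ for every successor $\delta\in[\gamma,\eps]$, $q$ exposes $N$.
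\end{proof}

\begin{lemma}\label{lem:generic}
If $G$ is $\JJ$-generic over $K[a]$, then every test accepts $Y=\bigcup_{p\in G}x^p_\beta$.
\end{lemma}

\begin{proof}
Put $X_\delta=\bigcup_{p\in G}x^p_\delta$ and $\cR_\delta=\bigcup_{p\in G}\cR^p_\delta$. We argue by density, using Lemma~\ref{lem:ext} with $\gamma=\beta$ and with any objects we like as entries of $z$.

By (1), $X_\delta$ has domain $\delta^+$. Let $\lambda$ be a limit cardinal and $R$ a $\lambda$-record. If $R$ is an entry of $z$ and $\alpha\geq\lambda$, then $\rk(R\cap\delta)<\ell^q_\delta$ for all successor $\delta\in[\beta,\lambda)$. So by \eqref{eq:end}, $R\in\cR_\lambda$ iff $R\cap\delta\in\cR_\delta$ for all large $\delta<\lambda$. If $\xi\in X_{\delta^+}(\nu)$, then by (2) the members of $\cR_\delta$ asserting $A^\delta_{\nu,\xi}$ have unbounded ranks. If not, then $(\nu,\xi)\in u^p_\delta$ for some $p\in G$. All such records then lie in $\cR^p_\delta$, and their ranks are bounded.

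Hence the decoding of $Y$ in a test $N$ reproduces $X_\delta$ and $\cR_\delta$ below $\eps=\eps(N)$. If $N$ is not false, the decoding is coherent. If $N$ is false, it continues with $X_\eps\res(\eps^+)^N$ or $\cR_\eps\cap N$. By (3), some $q\in G$ secures $N$, so $N$ accepts $Y$.
\end{proof}

\section{Limits of conditions}\label{sec:limits}

We now show that sequences obtained by applying Lemma~\ref{lem:ext} along a chain of hulls have lower bounds. The tests that become a concern at the limit are collapses of tests that were dealt with earlier.

\begin{prop}\label{prop:limit}
Fix a chain of hulls with $\gamma\geq\beta$. Let $\langle p_j:j_0\leq j<\rho\rangle$ be a decreasing sequence in $\JJ$ whose terms have the same part below $\gamma$. Suppose that each $p_{j+1}$ is obtained from some $r_j\leq p_j$ by Lemma~\ref{lem:ext}, using $\gamma$, $\theta_j$ and $z$. Let $\alpha$ be the supremum of the heights. If $Z(\alpha)\cap\kappa=\alpha$ and $\alpha\notin S$, then the coordinatewise union $p$ of the sequence is a condition of height $\alpha$ below every $p_j$.
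\end{prop}

\begin{proof}
Note that $p_{j+1}\in Z_{j+1}(\gamma)$ and that $\alpha$ is a limit cardinal. As $\rho\leq\gamma$ and $\alpha\notin S$, $p$ is a precondition. We drop the superscript $p$ from $x_\delta$ and $\ell_\delta$. For successor $\delta\in[\gamma,\alpha)$ we have $\ell_\delta=Z(\delta)\cap\delta^+$.

Let $\lambda\in(\gamma,\alpha)$ be a limit cardinal and $R\in Z(\lambda)$ a $\lambda$-record. For every sufficiently large $j$, $R\in Z_j(\delta)$ for all large $\delta<\lambda$. By \eqref{eq:end}, for such $j$ and $\delta$,
\begin{equation}\label{eq:tail}
\rk(R\cap\delta)<\ell^{p_{j+1}}_\delta\qquad\text{and}\qquad R\cap\delta\in\cR^p_\delta\iff R\cap\delta\in\cR^{p_{j+1}}_\delta.
\end{equation}

To see that $p\leq p_j$, it suffices to show that $\cR^p_\lambda=\bigcup_j\cR^{p_j}_\lambda$ for these $\lambda$. Let $R\in\cR^p_\lambda$. By (R2), $\ell\res\lambda\notin M_R$. So by Lemma~\ref{lem:chain}, $M_R$ belongs to the collapse of $Z(\lambda)$, and hence so does $R$. The collapse fixes subsets of $\lambda$, so $R\in Z(\lambda)$. Now \eqref{eq:tail} gives $R\in\cR^{p_{j+1}}_\lambda$ for large $j$.

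We turn to (D). Let $N$ be a false test with $\eps=\eps(N)\leq\alpha$. We may assume that $\eps\geq\gamma$. Write $Z=Z(\eps)$ and let $\pi\colon Z\to\bar Z$ be the collapse. If $\bar Z\in N$, then the second alternative of (D) holds by Lemma~\ref{lem:chain}. So suppose that $N\in\bar Z$. Then $\eps<\alpha$, for otherwise $\eps=\pi(\kappa)$ would be a regular limit cardinal of $N$. Thus $\eps\in Z$. We will show that $p$ secures $N$.

Let $N^*=\pi^{-1}(N)$ and $\eps^*=\eps(N^*)$. Here $N^*$ is a test, so $\eps^*\in Z\cap\kappa\subseteq\alpha$. Choose $j$ such that $N^*\in Z_j(\eps)$ and $q=p_{j+1}$ has height above $\eps^*$. Then $q\in Z$, and by Lemma~\ref{lem:ext}(3), $q$ secures $N^*$ if $N^*$ is false. If $\eps^*=\eps$, then $N^*$ is false and of size $\eps$. In that case $N=N^*$ and we are done.

Suppose that $\eps^*>\eps$. Then $(\eps^+)^N=\pi(\eps^+)=Z\cap\eps^+$, and the $\eps$-records in $N$ are exactly those in $Z$. So $p$ covers $N$, by \eqref{eq:tail} if $\eps$ is a limit cardinal. Let $X$ and $\cR$ denote the decoding of $p$ in $N$.

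\begin{claim}
Let $\delta\in Z\cap[\eps,\eps^*]$ be a relevant cardinal of $N^*$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta$ is a successor cardinal, then $X_{\pi(\delta)}(\pi(\nu))=\pi(x_\delta(\nu))$ for all $\nu\in Z\cap(\delta^+)^{N^*}$.
\item $\cR_{\pi(\delta)}=\pi[\cR^p_\delta\cap N^*\cap Z]$.
\end{enumerate}
\end{claim}

\begin{proof}
In (a) we have $\nu\in Z(\delta)\cap\delta^+=\ell_\delta$. So $x_\delta(\nu)$ is given by some $p_{k+1}$, and it belongs to $Z$. For successor $\delta$, (b) follows from (a): a record in $\cR^p_\delta\cap Z$ first occurs in $x_\delta$ at a positive position that lies in $Z$ and below its rank. We proceed by induction on $\delta$. The case $\delta=\eps$ is immediate, since $\pi$ fixes the objects involved.

Consider the step from $\delta$ to $\delta^+\leq\eps^*$. All $\delta$-records belong to $N^*$. Let $\nu<(\delta^{++})^{N^*}$ and $\xi<\delta^+$ be in $Z$, and put $A=A^\delta_{\nu,\xi}$. Then $\pi(A)$ is the set that $N$ assigns to $\pi(\delta),\pi(\nu),\pi(\xi)$.

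Suppose first that $\xi\in x_{\delta^+}(\nu)$, and let $\zeta\in Z\cap\delta^+$. By Lemma~\ref{lem:ext}(2), for large $k<\rho$ some member of $\cR^{p_{k+1}}_\delta$ of rank above $\zeta$ asserts $A$. By elementarity there is such a record in $Z$. So by (b), the members of $\cR_{\pi(\delta)}$ asserting $\pi(A)$ have ranks unbounded in $\pi(\delta^+)$.

Suppose now that $\xi\notin x_{\delta^+}(\nu)$. Then $(\nu,\xi)\in u^{p_{k+1}}_\delta$ for some $k$. Every member of $\cR^p_\delta$ asserting $A$ lies in $\cR^{p_{k+1}}_\delta$, and the ranks in this set have a bound in $Z\cap\delta^+$. So the members of $\cR_{\pi(\delta)}$ asserting $\pi(A)$ have bounded ranks. This proves (a) at $\delta^+$.

Finally, let $\lambda>\eps$ be a limit cardinal as in the claim, and $R\in N^*\cap Z$ a $\lambda$-record. By the inductive hypothesis, $\pi(R)\in\cR_{\pi(\lambda)}$ iff $R\cap\delta\in\cR^p_\delta$ for a final segment of the successor cardinals $\delta\in Z\cap\lambda$. Choose $k$ such that $R\in Z_k(\eps)$ and $p_{k+1}$ has height above $\lambda$. Then \eqref{eq:tail} holds with $k$ for all successor $\delta\in[\eps,\lambda)$, so we may replace $p$ by $p_{k+1}\in Z$. By elementarity, the resulting statement is equivalent to $R\in\cR^{p_{k+1}}_\lambda$. By \eqref{eq:tail} again, this is equivalent to $R\in\cR^p_\lambda$.
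\end{proof}

By the claim, $X_{\pi(\delta)}$ extends $\pi(x^q_\delta\res(\delta^+)^{N^*})$ for every relevant successor cardinal $\delta\leq\eps^*$ of $N^*$ in $Z$. There are three cases.

If $N^*$ is not false, then the sets $X_{\pi(\delta)}(0)$ code restrictions of $\pi(h^q)$, so the decoding is coherent.

If $q$ exposes $N^*$, there are witnesses to this in $Z$. Their images show that the decoding exposes $N$ at $\pi(\eps^*)>\eps$. Here we use that the level $\pi(H(\theta_0))$ is correct about records.

Otherwise $q$ covers $N^*$, and its decoding in $N^*$ is coherent or exposes $N^*$ above $\eps^*$. This decoding belongs to $Z$. By the claim and \eqref{eq:end}, $\pi$ maps its starting value at $\eps^*$ to the value of the decoding of $p$ in $N$ at $\pi(\eps^*)$. The recursion is absolute, so $\pi$ maps the one decoding to the other from there on. By elementarity, the decoding of $p$ in $N$ is coherent or exposes $N$ above $\eps$.
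\end{proof}

\section{The product}\label{sec:product}

We return to $K$. For $I\subseteq\kappa$, let $\CC_I$ be the finite support product adding Cohen reals $a_i\in2^\omega$ for $i\in I$.

\begin{definition}
An element $p$ of $\TT_I$ consists of a cardinal $\alpha^p<\kappa$, its \emph{height}, a set $E^p\subseteq\{i\in I:\beta_i\leq\alpha^p\}$ and, for each $i\in E^p$, a $\CC_{\{i\}}$-name $p(i)$ for a condition of height $\alpha^p$ in $\JJ(i,\dot a_i)$. Names that are forced to be equal are identified, so that $\TT_I\subseteq H(\kappa)$.

For $s\in\CC_I$, we write $q\leq_sp$ if $\alpha^q\geq\alpha^p$, $E^p=\{i\in E^q:\beta_i\leq\alpha^p\}$ and $s(i)\Vdash q(i)\leq p(i)$ for all $i\in E^p$. We write $q\leq p$ for $q\leq_\emptyset p$. The forcing $\PP_I$ is the set $\CC_I\times\TT_I$, where $(s',q)\leq(s,p)$ iff $s'\leq s$ and $q\leq_{s'}p$.
\end{definition}

Heights can be raised at will, by Lemma~\ref{lem:ext}. So for disjoint $I$ and $I'$, $\PP_{I\cup I'}$ embeds densely into $\PP_I\times\PP_{I'}$. We write $G_I$ for the restriction of a generic $G$ to $\PP_I$. A $\PP_I$-generic yields a $\CC_I$-generic sequence $\bar a$, a set $E\subseteq I$ and, for each $i\in E$, a $\JJ(i,a_i)$-generic over $K[a_i]$. Also, if $q\leq_sp$, we can arrange $q\leq p$ by changing finitely many $q(i)$ outside of $s(i)$. This replaces $(s,q)$ by an equivalent condition.

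Let $\gamma=\delta^+<\kappa$, and consider elements of $\TT_I$ of height at least $\gamma$. The \emph{lower part} of $p$ is the sequence of names for the parts of the $p(i)$ below $\gamma$, for $i\in E^p$ with $\beta_i<\gamma$. The \emph{stem} of $p$ is its lower part with the sets $u_\delta$ omitted. By $\GCH$, there are at most $\gamma$ stems and at most $\gamma^+$ lower parts. We call $q$ a \emph{$\gamma$-extension} of $p$ if $q\leq p$ and the two have the same lower part.

Write $q\leq^\gamma p$ if all requirements for $q\leq p$ hold, except possibly those on the parts below $\gamma$. In this case, replacing the lower part of $q$ by that of $p$ yields a $\gamma$-extension of $p$. Indeed, (D) at $\eps<\gamma$ only depends on the lower part. At $\eps\geq\gamma$, neither (D) nor $\cR_\eps$ depends on the lower part, apart from the values $x_{\delta'}(0)$, which are unchanged.

\begin{prop}\label{prop:follow}
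Let $\gamma<\kappa$ be a successor cardinal and let $p_0\in\TT_I$ have height at least $\gamma$. Let $\sigma$ assign to each sequence $\langle p_{j'}:j'\leq j\rangle$ of $\gamma$-extensions of $p_0$, $j<\gamma$, a $\gamma$-extension of its last term. Say that a sequence starting with $p_0$ \emph{follows} $\sigma$ if each term is a $\gamma$-extension of the earlier ones and $p_{j+1}\leq\sigma(\langle p_{j'}:j'\leq j\rangle)$ for all $j$.
\begin{enumerate}
\item Some sequence of length $\gamma+1$ follows $\sigma$.
\item Let $\beta_i\leq\alpha^{p_0}$ and $s\in\CC_I$, and suppose that $i\notin E^{p_0}$ or $s(i)(k)=1-e$. Then there are a sequence $\langle p_j:j<\omega\rangle$ following $\sigma$, whose heights increase to an element of $S_{i,k,e}$, and $q\in\TT_I$ with $q\leq_sp_j$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=\kappa$ for (1) and $\tau=\omega\cdot(\omega\cdot i+2k+e)$ for (2). Put $z=(I,\gamma,\tau,p_0,\sigma)$ and use the notation of Definition~\ref{def:chain}. Write $\alpha_j$ for the height of $p_j$.

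Given the sequence up to $p_j$, let $r_j$ be the value of $\sigma$. Let $\alpha_{j+1}$ be the least successor cardinal above the height of $r_j$ and above all elements of $Z_{j'}(\alpha_j)\cap\kappa$ for $j'<j$. Put $E^{p_{j+1}}=E^{r_j}$. For $i'$ in this set, let $p_{j+1}(i')$ name the extension of $r_j(i')$ to height $\alpha_{j+1}$ given by Lemma~\ref{lem:ext} in $K[a_{i'}]$, using $\max(\gamma,\beta_{i'})$, $\theta_j$ and $z$. At limits, take names for the unions. The sequence up to $p_j$, as well as $r_j$ and $\alpha_{j+1}$, are uniformly definable in $H(\theta_j)$ from $z$ and $j$. As $j<\gamma$ and $i'<\beta_{i'}$, the hypothesis of Lemma~\ref{lem:ext} is met.

Let $\rho\leq\gamma$ be a limit stage and $\alpha=\sup_{j<\rho}\alpha_j$. By the choice of the heights, $Z(\alpha)\cap\kappa=\alpha$. Let $\pi\colon Z(\alpha)\to\bar Z$ be the collapse. Then $\alpha=\pi(\kappa)$ is regular in $\bar Z$. A level containing $\bar Z$ can compute $\langle\alpha_j:j<\rho\rangle$ from $\pi(z)$ and the sequence of the $\pi(H(\theta_j))$, so $\alpha$ is singular there. By Lemma~\ref{lem:chain}, $t(\alpha)$ is the order type of the cardinals of $\bar Z$ above $\alpha$. These are the images of the $\kappa^{+\xi}$ with $\xi\in Z(\alpha)$ and $0<\xi<\tau+\rho$.

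In case (1), we get $t(\alpha)=\alpha+\rho$, so $\alpha$ lies in none of the sets $S_{i',k',e'}$. Hulls in $K[a_{i'}]$ have the same ordinals as in $K$. Hence Proposition~\ref{prop:limit} applies in each coordinate, and the construction continues.

In case (2), we stop at $\rho=\omega$. Here $\tau<\alpha$, so $t(\alpha)=\tau+\omega$ and $\alpha\in S_{i,k,e}$. Proposition~\ref{prop:limit} applies in every coordinate other than $i$. If $i\in E^{p_0}$, it also applies in coordinate $i$ below $s(i)$. Let $q$ consist of the unions, except that outside of $s(i)$ we let $q(i)$ be any condition of height $\alpha$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\gamma<\kappa$ be a successor cardinal and $\QQ$ a poset of size at most $\gamma$. Let $D_\xi\subseteq\PP_I\times\QQ$ be open dense for $\xi<\gamma$, and let $p\in\TT_I$ have height at least $\gamma$. Then there are a $\gamma$-extension $q$ of $p$ and sets $F_\xi\subseteq D_\xi$ of size at most $\gamma$, predense below $(\emptyset,q,1)$, such that $q\leq^\gamma r$ whenever $(s,r,w)\in F_\xi$.
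\end{lemma}

\begin{proof}
A \emph{task} is a triple $(\xi,b,w)$, where $\xi<\gamma$, $b$ is a stem and $w\in\QQ$. List the tasks in order type $\gamma$, each of them $\gamma$ many times. We define $\sigma$ as follows. At a stage $j$ with task $(\xi,b,w)$, look for $(s,r,w)\in D_\xi$ such that $r$ has stem $b$, $r\leq^\gamma p_j$, and $s$ is incompatible with all $s'$ picked earlier for this task. If there is one, pick the least, and let $\sigma$ return $r$ with its lower part replaced by that of $p_j$. Otherwise return $p_j$. Follow $\sigma$ from $p_0=p$ and put $q=p_\gamma$. Let $F_\xi$ consist of the conditions picked for tasks with first entry $\xi$.

Let $(s,r,w)\leq(\emptyset,q,1)$. We may assume that it lies in $D_\xi$ and that $r\leq q$. Let $b$ be the stem of $r$. Since $\CC_I$ is ccc, at some stage with task $(\xi,b,w)$ nothing was picked. So $s$ is compatible with $s'$ for some $(s',r',w)\in F_\xi$ with stem $b$. We have $r\leq^\gamma r'$. Adding the sets $u_\delta$ of $r'$ to those of $r$, where $\gamma=\delta^+$, gives a common extension of $r$ and $r'$.
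\end{proof}

\begin{cor}\label{cor:reals}
Let $\gamma$ and $\QQ$ be as above, and let $G\times H$ be $\PP_I\times\QQ$-generic over $K$.
\begin{enumerate}
\item $\kappa$ is regular in $K[G][H]$.
\item Every real of $K[G][H]$ belongs to $K[\bar a,G_{I\cap\gamma},H]$.
\item If $I$ is bounded in $\kappa$, then $K[G][H]$ has fewer than $\kappa$ reals.
\end{enumerate}
\end{cor}

\begin{proof}
By the lemma, every function from $\gamma$ to $\kappa$ is bounded. As $\gamma$ may be increased, (1) follows.

Given a name for a real, apply the lemma to the sets of conditions deciding its values. By density we find $q$ and $F_k$, $k<\omega$, as there, with $(\emptyset,q)\in G$. Let $G^{\mathrm{low}}$ be the set of pairs $(s,b)$ such that $b$ is the lower part of some $r$ with $(s,r)\in G$. It belongs to $K[\bar a,G_{I\cap\gamma}]$. If $q\leq^\gamma r$ and $r$ has lower part $b$, then $(s,r)\in G$ iff $(s,b)\in G^{\mathrm{low}}$. For if $(s,r')\in G$ has lower part $b$, then every common extension of $(s,r')$ and $(\emptyset,q)$ extends $(s,r)$.

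So the real is computed from $G^{\mathrm{low}}$ and $H$ by means of a set in $K$ of at most $\gamma$ tuples $(s,b,w,k,e)$, where $e$ is the value decided at $k$. This proves (2). If $I$ is bounded, there are fewer than $\kappa$ such sets, which proves (3).
\end{proof}

\begin{lemma}\label{lem:stat}
Let $G$ be $\PP_\kappa$-generic over $K$. If $i\notin E$ or $a_i(k)\neq e$, then $S_{i,k,e}$ is stationary in $K[G]$.
\end{lemma}

\begin{proof}
Let $(s,p_0)$ be as in Proposition~\ref{prop:follow}(2), and let $\dot C$ name a club in $\kappa$. Take $\gamma=\aleph_1$. Given $p_j$, Lemma~\ref{lem:reduce} provides an extension $r$ such that $(\emptyset,r)$ forces a fixed bound on the least element of $\dot C$ above $\alpha^{p_j}$. Raise the height of $r$ beyond this bound, and let the result be the value of $\sigma$. Proposition~\ref{prop:follow}(2) now gives $(s,q)\leq(s,p_0)$ forcing that an element of $S_{i,k,e}$ is a limit point of $\dot C$.
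\end{proof}

\section{Proof of the main result}\label{sec:main}

We need Solovay's argument \cite{Solovay} over an intermediate model that may already have $\kappa$ many reals.

\begin{lemma}\label{lem:solovay}
Let $\kappa$ be regular and uncountable in a model $U$ of $\ZFC$. Let $W$ be an extension of $U$ by $\QQ\times\Coll(\omega,[\alpha,\kappa))$, where $\alpha,|\QQ|<\kappa$. In $W$, let $B$ be projective with parameters in $U$. If $B\not\subseteq U$, then $B$ has a perfect subset.
\end{lemma}

\begin{proof}
By the absorption properties of the L\'evy collapse (see \cite[Chapter 26]{Jech}), $W$ contains a $U$-generic for every poset of size less than $\kappa$ in $U$, and $W$ is a $\Coll(\omega,{<}\kappa)$-extension of $U[x]$ for every real $x\in W$. Inaccessibility is not needed for this, since a quotient of a poset is equivalent to a suborder of it. By homogeneity there is a formula $\chi$, with parameters in $U$, such that $x\in B$ iff $U[x]\models\chi(x)$.

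Since $B\not\subseteq U$, there are a poset $\QQ'\in U$ of size less than $\kappa$ and a name $\dot x$ such that $\QQ'$ forces $\dot x\notin U$ and $U[\dot x]\models\chi(\dot x)$. Consider the poset of finite systems $\langle w_t:t\in2^m\rangle$ of conditions in $\QQ'$. A system $\langle w'_t:t\in2^{m'}\rangle$ extends this one if $m'\geq m$ and $w'_t\leq w_{t\res m}$ for all $t$. It is dense that $m$ is large, that all $w_t$ lie in a given open dense set, and that they decide pairwise incompatible initial segments of $\dot x$. Take a $U$-generic for this poset in $W$. Each $d\in2^\omega\cap W$ then determines a $\QQ'$-generic $H_d$ over $U$, and $d\mapsto\dot x^{H_d}$ is a continuous injection into $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\times g$ be generic over $K$ for $\PP_\kappa\times\Coll(\omega,{<}\kappa)$. Put $W=K[G][g]$ and $W_\alpha=K[G_\alpha][g\res\alpha]$ for $\alpha<\kappa$. As $\kappa$ is regular in $K[G]$, the collapse is $\kappa$-cc there. So $\kappa=\omega_1^W$, stationary subsets of $\kappa$ from $K[G]$ remain stationary, and each real of $W$ lies in some $K[G][g\res\alpha]$. By Corollary~\ref{cor:reals}(2) and the ccc of Cohen forcing, each real even lies in some $W_\alpha$. By Corollary~\ref{cor:reals}(3), the reals of $W_\alpha$ are countable in $W$.

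Let $A=\{a_i:i\in E\}$. By density, $E$ is unbounded in $\kappa$. For $i\geq\alpha$, $a_i$ is a Cohen real over $W_\alpha$. Hence $A$ is a Luzin set in $W$.

\begin{claim}
$A$ is $\Sigma^1_n$ in $W$.
\end{claim}

\begin{proof}
We show that $a\in A$ iff there are countable ordinals $i<\beta<\beta'$ and a function $Y\colon\beta'\to\mathcal P(\beta)$ such that for every countable level $N$ of $K$ with $\beta'\in N$:
\begin{enumerate}[label=(\roman*)]
\item $a$ is a Cohen real over $N$, and $N\models\beta=\aleph_{i+1}\wedge\beta'=\aleph_{i+2}$,
\item if $N[a]$ is a test, then it accepts $Y$, with respect to $i$ and $a$.
\end{enumerate}
The countable levels are those in $H(\kappa)^K$. So (i) says that $a$ is a Cohen real over $K$, $\beta=\beta_i$ and $\beta'=(\beta_i^+)^K$. If $a=a_i$ with $i\in E$, then Lemma~\ref{lem:generic} provides $Y$. Conversely, suppose that (i) and (ii) hold. By Lemma~\ref{lem:sound}, $S(i,a)$ is non-stationary in $W$. Lemma~\ref{lem:stat} then gives $i\in E$ and $a(k)=a_i(k)$ for all $k$.

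For the complexity, quantify universally over codes for $N$, for the embedding of $\beta'$ into $N$, and for the decoding. That $N$ is a level is $\Pi^1_{n-2}$ by (H4). Item (i), the rules of the decoding and coherence are arithmetical in the codes. There are countably many candidates for an exposing record, each arithmetical in the codes. A candidate is a record iff it is the theory of its term model and this model has the required form $M[a]$, with $M$ a level. This is again $\Pi^1_{n-2}$. So the condition on $a,i,\beta,\beta',Y$ is $\Pi^1_{n-1}$.
\end{proof}

It remains to prove $\PSP(\Pi^1_n)$. Suppose that $\varphi$ is $\Pi^1_n$ and that $(s,p,w)$ forces $B=\{x:\varphi(x,\dot r)\}$ to be uncountable without a perfect subset. We may assume that $\dot r$ is a $\PP_\alpha\times\Coll(\omega,{<}\alpha)$-name, for an infinite cardinal $\alpha>\alpha^p$ of $K$, and that $(s,p,w)\in G\times g$. Let $\gamma=(\alpha^+)^K$.

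By Lemma~\ref{lem:solovay}, $B\subseteq K[G][g\res\alpha]$. So $B\subseteq W_\gamma[\bar a\res[\gamma,\kappa)]$, by Corollary~\ref{cor:reals}(2). Being uncountable, $B$ has an element outside of $W_\gamma$. This element lies in $W_\gamma[\bar a\res I]$ for some interval $I=[\gamma,\gamma')$ with $\gamma'<\kappa$. Hence there are a name $\dot x$ for the forcing $\PP_\gamma\times\Coll(\omega,{<}\gamma)\times\CC_I$ and a condition $(s',q,w')\leq(s,p,w)$ with
$$(s',q,w')\Vdash\varphi(\dot x,\dot r)\wedge\dot x\notin\dot W_\gamma.$$
We may assume that $\beta_i\leq\alpha^q$ for all $i\in I$.

Let $q^-$ be obtained from $q$ by removing the elements of $I$ from $E^q$. As $\beta_i>\alpha^p$ for $i\in I$, we still have $(s',q^-,w')\leq(s,p,w)$. Take a generic $G^-\times g^-$ containing this condition. Its extension is
$$W^-=K[G^-_{\kappa\setminus I}][\bar a^-\res I][g^-],$$
where $\bar a^-$ is the sequence of Cohen reals of $G^-$. Let $x$, $r$ and $W^-_\gamma$ be the values of $\dot x$, $\dot r$ and $\dot W_\gamma$.

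Below the restriction of $(s',q)$ to $I$, $\PP_I$ projects onto $\CC_I$ below $s'\res I$. Force over $W^-$ with the quotient by $\bar a^-\res I$. This yields a generic $G^+\times g^-$ containing $(s',q,w')$, with the same Cohen reals and with $G^+_{\kappa\setminus I}=G^-_{\kappa\setminus I}$. It gives $\dot x$, $\dot r$ and $\dot W_\gamma$ the same values as before. So $x\notin W^-_\gamma$, and $\varphi(x,r)$ holds in a set-generic extension of $W^-$. By (H5), $\Pi^1_n$ formulas are downwards absolute between these models. Thus $W^-\models\varphi(x,r)$.

Now let $U=K[G^-_{\kappa\setminus I}][g^-\res\gamma]$. Then $r\in W^-_\gamma\subseteq U$, and $W^-$ is an extension of $U$ by $\CC_I\times\Coll(\omega,[\gamma,\kappa))$. Since $x\in W^-_\gamma[\bar a^-\res I]\setminus W^-_\gamma$ and $\bar a^-\res I$ is generic over $U$, we have $x\notin U$. By Lemma~\ref{lem:solovay}, the set defined by $\varphi(\cdot,r)$ has a perfect subset in $W^-$. This contradicts the choice of $(s,p,w)$.
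\end{proof}

\begin{remark}
In $W$, all projective sets are Marczewski measurable, so there is no projective Bernstein set. Indeed, let $P$ be perfect and $B$ projective, both with parameters in $K[G][g\res\alpha]$. Then $P$ has an element outside of this model, and Lemma~\ref{lem:solovay} applies to $P\cap B$ or to $P\setminus B$.
\end{remark}

\section{\texorpdfstring{$\MS(\Pi^1_n)$ vs $\MS(\Sigma^1_{n+1})$}{MS(Pi n) vs MS(Sigma n+1)}}\label{sec:MS}

The proof of Theorem~\ref{thm:MS} moves the witness of an existential quantifier into the parameter. What we need is an analogue of the Posner-Robinson theorem \cite{PR} for constructibility. The coding and the rank argument below are those of Friedman and Hathaway \cite{FH}. We include a proof, since we have to find the generic without assuming that $L[r]$ has countably many reals.

\begin{lemma}\label{lem:PR}
Suppose that every $\mathbf\Sigma^1_2$ set has the Baire property. Let $r,x,y\in2^\omega$ with $x\notin L[r]$. Then there is $g\in\omega^\omega$ such that $y$ is computable from $x\oplus g$ and $x\notin L[r,g]$.
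\end{lemma}

\begin{proof}
The hypothesis implies that there are dominating reals and Cohen reals over $L[z]$ for every real $z$ (see \cite{BL}). Put $M=L[r]$. Fix $d\colon\omega^{<\omega}\to\omega$ that exceeds each such function from $M$ at all but finitely many nodes. Let $C\subseteq\omega$ be the set of codes of initial segments of $x$. Every infinite subset of $C$ computes $x$. So every infinite subset of $\omega$ in $M$ has infinitely many elements outside of $C$.

Let $Q$ be the tree of all $t\in\omega^{<\omega}$ such that
\begin{itemize}
\item $t(k)\geq d(t\res k)$ for all $k<|t|$,
\item if the $j$-th entry of $t$ that lies in $C$ is the $m$-th element of $C$, then $m\equiv y(j)\pmod 2$.
\end{itemize}
As $Q$ is countable, there is a $Q$-generic branch $g$ over $L[r,x,y,d]$. Infinitely many entries of $g$ lie in $C$, so $x\oplus g$ computes $y$.

Let $\mathbb H$ be the tree Hechler forcing of $M$. It consists of the trees $T\subseteq\omega^{<\omega}$ with a stem such that each node extending the stem has cofinitely many immediate successors. For $D\subseteq\mathbb H$ in $M$, say that $t$ has $D$-rank $0$ if it is the stem of a member of $D$, and $D$-rank at most $\zeta$ if infinitely many $t^\frown k$ have $D$-rank below $\zeta$. If $t$ has no $D$-rank, there is a condition with stem $t$ in which no node extending $t$ has a $D$-rank. Such a condition has no extension in $D$.

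\begin{claim}
If $t\in Q$ has a $D$-rank, then there are $t'\supseteq t$ in $Q$ and $T\in D$ such that all branches of $Q$ through $t'$ lie in $[T]$.
\end{claim}

\begin{proof}
At a node of positive rank, the successors of smaller rank form an infinite set in $M$. So we can lower the rank by appending a large number outside of $C$, which keeps us in $Q$. After finitely many steps we reach the stem of some $T\in D$. For all but finitely many $s\in T$ extending the stem, $s^\frown k\in T$ whenever $k\geq d(s)$. Append further large numbers outside of $C$, staying in $T$, until the sequence is longer than all the exceptions.
\end{proof}

If $D$ is dense, every $t$ has a $D$-rank. So the filter $G=\{T\in\mathbb H:g\in[T]\}$ is generic over $M$, and $M[G]=L[r,g]$. Let $\dot z\in M$ name an element of $2^\omega$, and let $D_{k,e}$ be the set of conditions forcing $\dot z(k)=e$. Fix $t\in Q$. Two conditions with stem $t$ are compatible, so for each $k$ there is a least $e=z_t(k)$ such that $t$ has a $D_{k,e}$-rank. Since $z_t\in M$, there is $k$ with $z_t(k)\neq x(k)$. By the claim, some extension of $t$ in $Q$ ensures that $\dot z^G(k)\neq x(k)$. By the genericity of $g$, $\dot z^G\neq x$.
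\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
The implications from right to left are trivial. Assume $\MS(\Pi^1_n)$. Let $A=\{x:\exists y\,\psi(x,y,r)\}$, where $\psi$ is $\Pi^1_n$, and suppose that $\psi(x,y,r)$ holds for some $x\notin L[r]$. After identifying reals with their graphs, Lemma~\ref{lem:PR} gives a real $g$ and a Turing functional $\Phi$ with $\Phi(x\oplus g)=y$ and $x\notin L[r,g]$. The set
$$A'=\{x':\Phi(x'\oplus g)\text{ is total and }\psi(x',\Phi(x'\oplus g),r)\}$$
is $\Pi^1_n(r\oplus g)$ and contains $x$. Hence it has a perfect subset, and $A'\subseteq A$.
\end{proof}

\begin{remark}\label{rem:sacks}
The equivalence fails in $L[s_0][s_1]$, the extension by two successive Sacks reals. By \cite[Theorem 1.5]{Schilhan}, $\MS(\Sigma^1_3)$ is false there. To see that $\MS(\Pi^1_2)$ holds, let $A$ be $\Pi^1_2(r)$ with $A\not\subseteq L[r]$. Then $r\in L[s_0]$, by the degree structure of the model. Recall that in a Sacks extension, a set of reals that is ordinal definable from a ground model real has a perfect subset as soon as it has a new element \cite[Theorem 5.1]{Schilhan}. If $A\not\subseteq L[s_0]$, apply this over $L[s_0]$. Otherwise $r\in L$, and we apply it over $L$ and use Shoenfield absoluteness.
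\end{remark}

\section{Open questions}

Our proof for $n\geq4$ relies on generic absoluteness over $K$, which is where the additional large cardinals are used.

\begin{quest}
Let $n\geq4$. Does one inaccessible cardinal suffice for the consistency of $\PSP(\Pi^1_n)\wedge\neg\PSP(\Sigma^1_n)$?
\end{quest}

Theorem~\ref{thm:MS} leaves Schilhan's question open for models in which some $\mathbf\Sigma^1_2$ set lacks the Baire property. The example in Remark~\ref{rem:sacks} only concerns $n=2$.

\begin{quest}
Is there an $n\geq3$ for which $\ZFC$ proves that $\MS(\Pi^1_n)$ implies $\MS(\Sigma^1_n)$, or even $\MS(\Sigma^1_{n+1})$?
\end{quest}

\end{document}
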